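\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[letterpaper,margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Nzero}{\mathbb N_0}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\Dens}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
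\DeclareMathOperator{\dist}{dist}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\title[The optimal sampling count]{The Optimal Sampling Count\\of an Observable Linear System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
How often must an infinite-dimensional linear system be observed if its initial state is to be recovered stably? We determine the optimal order for every exactly observable discrete-time system with finitely many sensors. The evolution operator need not be positive or normal, and it may have no eigenvalues. Let $\tau(R)$ be the trace of the Gramian of the observations up to time $R$, normalized by the full Gramian. Stable recovery is always possible with $(1+\eps)\tau(R)+O(1)$ weighted sampling times in $[0,R]$, and it is never possible with $o(\tau(R))$. For one sensor, the coefficient one is optimal whenever $\tau$ grows more slowly than every power; for faster growth, the optimal coefficient can vanish. For positive operators with several sensors and few long spectral gaps, we compute the optimal coefficient exactly. It is governed by the number of states whose outputs stay near a fixed subspace, per dimension of that subspace.
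\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $A$ be an arbitrary bounded operator on an infinite-dimensional complex separable Hilbert space $\HH$, and let $C:\HH\to\C^r$ be a bounded map, which records the readings of $r$ sensors. We call $(A,C)$ \emph{observable} if its Gramian $S$ satisfies
\begin{equation}\label{eq:observable}
 aI\le S\le bI,\qquad S=\sum_{t\ge0}P_t,\qquad P_t=(A^t)^*C^*CA^t,
\end{equation}
for some $0<a\le b<\infty$. Equivalently, the orbits of the $r$ sensor vectors under $A^*$ form a frame, which is the basic situation of dynamical sampling \cite{ACCMP17,ACMT17,CMPP20}. Observability is assumed throughout.

We keep $A$ and $C$ fixed and discard as many observation times as possible. A \emph{design} is a measure $\mu=\sum_{t\in T}w_t\delta_t$ with $T\subset\Nzero$ and $w_t>0$. When $A$ is normal, real powers are available, and we also consider \emph{real designs}, for which $T\subset[0,\infty)$ is locally finite. We put
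\[
 N_\mu(R)=\#(T\cap[0,R]),\qquad G_\mu=\sum_{t\in T}w_tP_t,
\]
and call $\mu$ \emph{admissible} if $\alpha I\le G_\mu\le\beta I$ for some $0<\alpha\le\beta<\infty$. The problem is to find the slowest growth of $N_\mu$ among admissible designs.

For a positive operator and one sensor, the answer is the number $n_A(R)$ of eigenvalues in $(0,e^{-1/R}]$. Wu \cite{Wu26} proved that $N_\mu(R)\ge n_A(R)-O(1)$ is necessary and that $(1+\eps)n_A(R)+O(1)$ is attainable. Krishtal and Wu \cite{KW26} removed the $\eps$. They also found a normal operator for which every admissible design outgrows the corresponding radial eigenvalue count, and they left the optimal coefficient for several sensors to future work. Two questions therefore arise. What replaces $n_A$ for a general operator, and how much is gained from several sensors?

\subsection{The optimal count for an arbitrary operator}
The quantity that replaces $n_A$ is a trace. We define
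\begin{equation}\label{eq:tau}
 p(t)=\tr(S^{-1}P_t),\qquad S_R=\sum_{0\le t\le R}P_t,\qquad
 \tau(R)=\tr(S^{-1}S_R)=\sum_{0\le t\le R}p(t),
\end{equation}
where $t$ runs through the integers. The function $\tau$ is invariant under similarity and tends to infinity. Our main result, Theorem~\ref{thm:main}, applies to every observable pair. For each $\eps>0$ it gives an admissible design with
\[
 N_\mu(R)\le(1+\eps)\tau(R)+O_\eps(1),
\]
and it shows that every admissible design satisfies
\[
 \limsup_{R\to\infty}\frac{N_\mu(R)}{\tau(R)}>0.
\]
Thus the count $O(\tau)$ is always possible and the count $o(\tau)$ never is. The upper limit is at least $1/r$ under the slow growth condition
\begin{equation}\label{eq:slow}
 \liminf_{R\to\infty}\frac{\tau(2R)}{\tau(R)}=1,
\end{equation}
which holds whenever $\tau(R)=R^{o(1)}$. For one sensor, the optimal coefficient is then exactly one.

For positive operators, $\tau(R)=n_A(R)+O(1)$. For a normal operator with eigenvalues $\lambda_j$,
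\[
 \tau(R)\asymp\sum_j\min\{1,R(1-|\lambda_j|)\}.
\]
In the normal example of \cite[Proposition~4.1]{KW26} this is of order $R/\log R$, so the lower bound proved there is sharp. Proposition~\ref{prop:example} shows that the form of our theorem cannot be improved in general: without \eqref{eq:slow}, the upper limit has no positive lower bound independent of the design, and it cannot be replaced by a lower limit.

The main difficulty is the lower bound. The weights are arbitrary, so a state that has almost died out by time $R$ might still be recovered from a few heavily weighted late samples. For a normal operator, eigenvectors exclude this. In general, we have to construct substitutes. Under \eqref{eq:slow}, an inner--outer factorization on a smaller disk produces about $\tau(R)$ trajectories with uniform exponential decay. When \eqref{eq:slow} fails and there are too few eigenvectors, a harmonic measure estimate produces trajectories that are close to pure exponentials in a norm dominating every admissible weighting.

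\subsection{Several sensors}
For a positive operator, \cite{KW26} considers the optimal coefficient
\begin{equation}\label{eq:coefficient}
 \Dens(A,C)=\inf_{\mu\ \text{admissible}}\ \limsup_{R\to\infty}\frac{N_\mu(R)}{n_A(R)},
\end{equation}
which is the same for real and integer designs \cite[Corollary~2.7]{KW26}. Wu's bound \cite[Proposition~4.6]{Wu26} gives $\Dens(A,C)\ge1/r$. There is a further obstruction. If the outputs of $d$ independent states stay in a subspace $W\subset\C^r$, then at least $d/\dim W$ sampling times are needed to distinguish them. Theorem~\ref{thm:sensors} shows that this obstruction, averaged over long spectral blocks, determines $\Dens(A,C)$ exactly. Its only hypothesis is that long gaps between the logarithms of the decay rates are rare, as they are when $n_A(R)\asymp\log R$.

For example, suppose that the distinct decay rates form a geometric sequence and that the images $Y_0,Y_1,\ldots$ of the eigenspaces under $C$ have period $q$. Then
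\begin{equation}\label{eq:periodic}
 \Dens(A,C)=\max_{\{0\}\ne W\subset\C^r}
 \frac{\sum_{l<q}\dim(Y_l\cap W)}{\dim W\,\sum_{l<q}\dim Y_l}.
\end{equation}
The proof rests on Proposition~\ref{prop:finite}, which determines, up to an additive error $r-1$, the least number of sampling times for any finite-dimensional continuous-time system with $r$ sensors.

\subsection{Relation to earlier work}
The closest results are those of \cite{KW26,Wu26}. Besides the scalar theorem, \cite{Wu26} finds the optimal order, without its coefficient, for positive operators with finitely or countably many sensors. It also gives upper bounds for normal operators whose spectra meet each dyadic annulus in boundedly many short arcs. The paper \cite{WuU26} treats designs common to a whole class of positive or normal systems. All of these results depend on the spectral theorem. In finite dimensions, sparse weighted schedules for general systems are constructed in \cite{SOJ21}, and observability from arbitrary sampling times is studied in \cite{ACFT24}.

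Our upper bound uses the barrier method of Batson, Spielman, and Srivastava \cite{BSS12} and the interlacing families of Marcus, Spielman, and Srivastava \cite{MSS15}. Repeated halving of a frame goes back to Nitzan, Olevskii, and Ulanovskii \cite{NOU16} and Freeman and Speegle \cite{FS19}; we use Bownik's selector form \cite{Bownik24}. Bownik and van Velthoven \cite{BVV25} obtain exponential frames of nearly critical density by related means. Here the selection has to respect a counting bound on every initial interval, with no localization or translation invariance.

Counting samples by a trace is an idea of Landau \cite{Landau67}. The model for the trajectories is classical \cite{SzNF}; for its use with orbit frames, see \cite{CHP20}. Lemma~\ref{lem:means} is a two-scale version of the square-root lower bounds for singular inner functions due to Newman and Shapiro \cite{NS62} and Ahern \cite{Ahern79}. Lemma~\ref{lem:exponential} uses the familiar duality between smooth functions in a model space and noncyclicity in Bergman-type spaces \cite{DK06}. The ratio in Proposition~\ref{prop:finite} has the form of Edmonds' covering formula for matroids \cite{Edmonds65}, and its proof resembles the rank stabilization in Shidlovskii's lemma \cite{Shidlovskii89}.

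Section~\ref{sec:prelim} sets up the model and the selection tools. Section~\ref{sec:general} proves the counting theorem for arbitrary operators. Section~\ref{sec:sensors} computes the coefficient for several sensors, and Section~\ref{sec:example} contains the example with vanishing coefficient.

\section{Trajectories, circle means, and selection}\label{sec:prelim}
This section collects the tools used in both main theorems. The letters $c$ and $K$ denote positive constants that may change from line to line. We write $\norm\cdot_{\HS}$ and $\norm\cdot_1$ for the Hilbert--Schmidt and trace norms, and $d\zeta$ for normalized arc length on the unit circle $\T$.

\subsection{The trajectory model}\label{subsec:model}
Replacing $(A,C)$ by $(S^{1/2}AS^{-1/2},CS^{-1/2})$ makes $S=I$ and changes neither $p$ nor the class of admissible integer designs. The map $x\mapsto(CA^tx)_{t\ge0}$ is then an isometry onto a closed subspace
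\[
 \XX\subset\ell^2(\Nzero;\C^r)=H^2(\C^r),
\]
where a sequence is identified with its power series. It carries $A$ to the backward shift, and $\ip{G_\mu x}x=\sum_{t\in T}w_t\norm{x_t}^2$ for $x\in\XX$.

Let $\YY\subset H^2(\C^r)$ be any closed subspace invariant under the backward shift, and let $p_\YY(t)$ be the squared Hilbert--Schmidt norm of $y\mapsto y_t$ on $\YY$. By the Beurling--Lax theorem \cite[Chapter~V]{SzNF}, $\YY^\perp=\Theta H^2(\C^{r_0})$ for an inner function $\Theta$ of size $r\times r_0$, with $0\le r_0\le r$. Computing the diagonal blocks of the projection onto $\YY^\perp$ gives
\[
 p_\YY(t)=r-\sum_{m\le t}\norm{\widehat\Theta(m)}_{\HS}^2 .
\]
Hence $p_\YY$ is nonincreasing, is at most $r$, and tends to $r-r_0$. For an analytic function $F$ on the disk whose values are square contractions, we put
\[
 \Delta_F(\delta)=\int_\T\tr(I-F^*F)(e^{-\delta}\zeta)\,d\zeta .
\]
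For matrices of size $r$, the identity $I-(FG)^*FG=I-G^*G+G^*(I-F^*F)G$ and the singular value decomposition give
\begin{equation}\label{eq:Delta-rules}
 \Delta_{FG}\le\Delta_F+\Delta_G,\qquad
 \Delta_{\det F}\le\Delta_F\le r\Delta_{\det F}.
\end{equation}
If $r_0=r$, then
\begin{equation}\label{eq:Delta-p}
 \Delta_\Theta(\delta)=(1-e^{-2\delta})\sum_{t\ge0}p_\YY(t)e^{-2\delta t}.
\end{equation}
In this case Cramer's rule gives $(\det\Theta)H^2(\C^r)\subset\YY^\perp$. Consequently, $\dim\YY\le rd$ if $\det\Theta$ is a Blaschke product of degree $d$.

From now on, $\Theta$ and $r_0$ refer to $\YY=\XX$, and $\theta=\det\Theta$ when $r_0=r$. We have $p_\XX=p$ and $\sum_tp(t)=\dim\XX=\infty$, so $p(t)>0$ for all $t$. The sequence $(\lambda^tv)_t$, with $|\lambda|<1$, belongs to $\XX$ exactly when $\Theta(\overline\lambda)^*v=0$. Thus every point of the open disk is an eigenvalue of $A$ if $r_0<r$, while the eigenvalues are the conjugates of the zeros of $\theta$ if $r_0=r$. We call $\sigma=-\log|\lambda|$ the \emph{rate} of a nonzero eigenvalue $\lambda$. Testing on its normalized trajectory gives
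\begin{equation}\label{eq:eigen-test}
 p(t)\ge(1-e^{-2\sigma})e^{-2\sigma t},\qquad
 (1-e^{-2\sigma})\sum_{t\in T}w_te^{-2\sigma t}\ge\alpha
\end{equation}
for every admissible design. Also, $w_tP_t\le\beta I$ and $\rank P_t\le r$ imply
\begin{equation}\label{eq:weight-bound}
 w_t\,p(t)\le r\beta,\qquad t\in T.
\end{equation}

The next lemma limits the decay of $\Delta_o$ when $o$ has no zeros.

\begin{lemma}\label{lem:means}
There is an absolute constant $K$ such that every zero-free analytic function $o$ on the disk with $|o|\le1$ satisfies
\[
 \Delta_o(\delta)\le K\sqrt{\delta/s}\,\Delta_o(s),\qquad 0<s\le\delta\le1.
\]
\end{lemma}
\begin{proof}
The function $-\log|o|^2$ is the Poisson integral of a positive measure $\nu$. We write $\mathcal P_s\nu$ for its values on the circle of radius $e^{-s}$. The kernel of $\mathcal P_s$ is comparable to $s/(s^2+\dist(\zeta,\xi)^2)$, and $\Delta_o(s)\asymp\int\min\{1,\mathcal P_s\nu\}\,d\zeta$. We may assume that the open set $\Omega=\{\mathcal P_s\nu>1\}$ is not all of $\T$.

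Let $J$ be a component of $\Omega$ of length at least $s$. Evaluating $\mathcal P_s\nu$ at an endpoint gives $\nu(J)\le K|J|^2/s$. Therefore
\[
 \mathcal P_\delta(\nu|_J)\le K\frac\delta s\,\frac{|J|^2}{\dist(\cdot,J)^2},
 \qquad
 \int\min\{1,\mathcal P_\delta(\nu|_J)\}\,d\zeta\le K\sqrt{\delta/s}\,|J|.
\]
Together, these components contribute at most $K\sqrt{\delta/s}\,|\Omega|\le K\sqrt{\delta/s}\,\Delta_o(s)$.

Let $\nu_0$ be the rest of $\nu$. Each point of its support is within distance $s$ of a point where $\mathcal P_s\nu\le1$. Hence every arc of length $s$ has $\nu_0$-measure at most $Ks$, and $\mathcal P_s\nu_0\le K$. It follows that
\[
 \int\mathcal P_\delta\nu_0\,d\zeta=\int\mathcal P_s\nu_0\,d\zeta
 \le K\int\min\{1,\mathcal P_s\nu\}\,d\zeta .
\]
Subadditivity of $u\mapsto\min\{1,u\}$ finishes the proof.
\end{proof}

\subsection{Selection with a prescribed count}
We use the following theorem of Bownik \cite[Theorem~1.5]{Bownik24}. Suppose that positive operators $T_i$ satisfy $\sum_iT_i\le I$ and $\tr T_i\le\eta$, and that the indices are grouped into pairs. Then one can choose one index from each pair so that the chosen operators have sum within $2\sqrt\eta+\eta$ of $\frac12\sum_iT_i$ in norm.

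\begin{lemma}\label{lem:discretize}
Let $X_0,X_1,\ldots$ be nonzero positive operators of finite rank with $\sum_tX_t\le I$ and $\sum_t\tr X_t=\infty$. Divide $[0,\infty)$ into consecutive half-open intervals of lengths $\tr X_t$, and put $\Pi(u)=X_t/\tr X_t$ on the $t$-th interval. For $0<m\le21^{-2}$, there is a set $U\subset[0,\infty)$ with at most one point in each interval $[im,(i+1)m)$ such that
\[
 \Bigl\|m\sum_{u\in U}\Pi(u)-\sum_tX_t\Bigr\|\le43\sqrt m .
\]
\end{lemma}
\begin{proof}
We first consider a step function $\Pi'$ on $[0,nm)$ with positive values, $\tr\Pi'\le1$, and $\int\Pi'\le I$. For large $l$, a Riemann sum of mesh $2^{-l}m$ is within $\sqrt m$ of the integral. Given a Riemann sum of mesh $\eta$ and norm at most two, we pair neighboring terms and apply Bownik's theorem to half of each term. This yields a Riemann sum of mesh $2\eta$ at distance at most $8\sqrt\eta$. After $l$ steps we reach mesh $m$ with total error at most $21\sqrt m$. The same bound keeps all intermediate norms at most two.

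To let $n\to\infty$, we must prevent a loss of mass at infinity. We choose finite-rank projections $F_j\uparrow I$ and numbers $a_j\uparrow\infty$, $j\ge1$, with $\int_{a_j}^\infty\tr(F_j\Pi)\le4^{-j}m$. The step function
\[
 g(u)=\sum_{j:\,a_j\le u}2^j\tr(F_j\Pi(u))
\]
has integral at most $m$, so the set $\{g>1\}$ has measure at most $m$. We apply the first paragraph to $\Pi'=\frac12\mathbf 1_{\{g\le1\}}(\Pi\oplus g)$ on $\HH\oplus\C$ and discard the points where $g>1$. The resulting finite set $U_n$ satisfies
\[
 \Bigl\|m\sum_{u\in U_n}\Pi(u)-\int_0^{nm}\Pi\Bigr\|\le43\sqrt m,
 \qquad
 m\sum_{u\in U_n,\ u\ge a_j}\tr(F_j\Pi(u))\le43\sqrt m\,2^{-j}.
\]
The pair $(\Pi,g)$ takes finitely many values on each interval $[im,(i+1)m)$, so we may use finitely many candidate points there. A diagonal subsequence of $(U_n)$ then stabilizes on bounded sets to a set $U$. By the second estimate, the quadratic forms converge on the dense subspace $\bigcup_j\ran F_j$. The first estimate therefore passes to the limit.
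\end{proof}

The preceding lemma uses about $1/m$ points per unit of trace. If only a lower bound is required, this number can be brought close to one.

\begin{lemma}\label{lem:select}
Let $\xi_1,\ldots,\xi_q$ be finitely valued random vectors in $\C^d$, and suppose that $B_i=\E\,\xi_i\xi_i^*$ satisfy $\sum_iB_i\ge I$ and $\tr B_i\le M$. For every integer $n>M+1$, one can choose values $\xi_{i1},\ldots,\xi_{in}$ of each $\xi_i$ so that
\[
 \sum_{i,\ell}\xi_{i\ell}\xi_{i\ell}^*\ge\bigl(\sqrt{n-1}-\sqrt M\bigr)^2I.
\]
\end{lemma}
\begin{proof}
After conjugating by $(\sum_iB_i)^{-1/2}$, we may assume that $\sum_iB_i=I$. Let the $\xi_{i\ell}$ be independent copies of the $\xi_i$, and put $Q_0(z)=\det(\sum_iz_iB_i)$. We use the results of \cite[Section~4]{MSS15} after the reflection $x\mapsto-x$. They state that the polynomials $\det(xI+\sum\xi_{i\ell}\xi_{i\ell}^*)$ form an interlacing family with expectation
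\begin{equation}\label{eq:expected}
 \Bigl(\prod_i(1+\partial_i)^nQ_0\Bigr)(x,\ldots,x),
\end{equation}
and that one of them has largest root at most that of \eqref{eq:expected}. It remains to estimate this root.

The polynomial $Q_0$ is real stable, and each $1+\partial_j$ preserves real stability. A point $z$ is \emph{above the roots} of a real stable polynomial $Q$ if $Q>0$ on $z+[0,\infty)^q$. On this orthant, $\Phi^i=\partial_iQ/Q$ is nonnegative, and it is nonincreasing and convex in each variable \cite[Lemma~5.7]{MSS15}. The polynomial $\widetilde Q=(1+\partial_j)Q=(1+\Phi^j)Q$ is also positive there, and its logarithmic derivatives are
\[
 \widetilde\Phi^i=\Phi^i+\frac{\partial_j\Phi^i}{1+\Phi^j}.
\]
Suppose that $\Phi^j(z)\le\phi$, and put $\gamma=1/(1+\phi)$. Convexity gives
\begin{equation}\label{eq:barrier1}
 \widetilde\Phi^i(z)\le\Phi^i(z)+\gamma\,\partial_j\Phi^i(z)\le\Phi^i(z+\gamma e_j)
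 \quad\text{for all }i.
\end{equation}
Moreover,
\begin{equation}\label{eq:barrier2}
 z-\gamma e_j\text{ is above the roots of }\widetilde Q,
 \qquad\widetilde\Phi^j(z-\gamma e_j)\le\Phi^j(z).
\end{equation}
Indeed, at any $z'\ge z$ we have $\Phi^j(z')=\sum_k1/d_k\le\phi$, where $-d_k<0$ are the roots of $u\mapsto Q(z'+ue_j)$. Thus $d_k>\gamma$, which proves the first assertion. For the second, we take $z'=z$ and put $D=\Phi^j(z-\gamma e_j)-\Phi^j(z)=\gamma\sum_k1/(d_k(d_k-\gamma))$. As in \cite{BSS12}, the Cauchy--Schwarz inequality gives
\[
 D\bigl(1+\Phi^j(z)\bigr)+D^2
 \le\sum_k\frac1{d_k(d_k-\gamma)}+\sum_k\frac\gamma{d_k(d_k-\gamma)^2}
 =-\partial_j\Phi^j(z-\gamma e_j),
\]
which is the required inequality.

We now apply $1+\partial_j$ exactly $n$ times. By \eqref{eq:barrier2}, the $j$-th barrier after $\ell$ applications is at most $\phi$ at $z-\ell\gamma e_j$. We may therefore use \eqref{eq:barrier1} at each of these points. It follows that the barriers of $(1+\partial_j)^nQ$ at $z-(n-1)\gamma e_j$ do not exceed the corresponding barriers of $Q$ at $z$. All barriers of $Q_0$ are at most $\phi$ at the point with coordinates $M/\phi$. Treating the variables in turn, we find that the largest root of \eqref{eq:expected} is at most $M/\phi-(n-1)/(1+\phi)$. For $\phi=\sqrt M/(\sqrt{n-1}-\sqrt M)$, this number equals $-(\sqrt{n-1}-\sqrt M)^2$.
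\end{proof}

\section{The optimal count for an arbitrary operator}\label{sec:general}
We first construct two kinds of test trajectories and then prove the counting theorem. Until Section~\ref{subsec:normal}, we work in the model of Section~\ref{subsec:model}. We write
\[
 \widetilde\tau(\delta)=\sum_{t\ge0}p(t)e^{-2\delta t}.
\]
Since $tp(2t)\le\tau(2t)-\tau(t)\le tp(t)$, condition \eqref{eq:slow} is equivalent to $\liminf_{t\to\infty}tp(t)/\tau(t)=0$. In particular, it forces $p(t)\to0$, that is, $r_0=r$. If \eqref{eq:slow} fails, then
\begin{equation}\label{eq:fast}
 \tau(t)\le Ktp(t),\qquad t\ge1.
\end{equation}

\subsection{Damped and nearly exponential trajectories}
For $s>0$, we put $D_sy=(e^{-st}y_t)_t$ and $\XX_s=\{y\in\ell^2(\Nzero;\C^r):D_sy\in\XX\}$. This closed subspace is invariant under the backward shift. The operator
\[
 Q_s=D_sP_{\XX_s}D_s,
\]
where $P_{\XX_s}$ is the orthogonal projection, is a positive contraction with range in $\XX$. Its trace is
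\[
 n_s=\sum_{t\ge0}e^{-2st}p_{\XX_s}(t).
\]
We regard $n_s$ as the effective number of trajectories that decay at rate $s$ or faster.

\begin{lemma}\label{lem:damped}
Let $r_0=r$. For $0<s\le\delta\le1$,
\[
 n_s\ge\widetilde\tau(2\delta)-Kr\sqrt{s/\delta}\;\widetilde\tau(s),
\]
with an absolute constant $K$. If $A$ has only finitely many eigenvalues, then $\sup_{s>0}n_s<\infty$.
\end{lemma}
\begin{proof}
A vector belongs to $\XX_s$ exactly when it is orthogonal to $\Theta(e^{-s}z)g(z)$ for all vector polynomials $g$. We take the inner--outer factorization $\Theta(e^{-s}z)=\Psi(z)O(z)$ \cite[Chapter~V]{SzNF}, so that $\XX_s^\perp=\Psi H^2(\C^r)$. Both factors are square because $\theta\not\equiv0$, and both are contractive. Since $OH^2(\C^r)$ is dense, $O(z)$ is invertible at every point of the disk. Thus $o=\det O$ has no zeros, and $|\theta(e^{-s}z)|\le|o(z)|\le1$. By \eqref{eq:Delta-rules} and Lemma~\ref{lem:means},
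\[
 \Delta_\Theta(\delta+s)\le\Delta_\Psi(\delta)+r\Delta_o(\delta)
 \le\Delta_\Psi(\delta)+Kr\sqrt{\delta/s}\,\Delta_\Theta(2s).
\]
Formula \eqref{eq:Delta-p} gives
\[
 \Delta_\Theta(\delta+s)\ge(1-e^{-2\delta})\widetilde\tau(2\delta),\qquad
 \Delta_\Psi(\delta)\le(1-e^{-2\delta})n_s,\qquad
 \Delta_\Theta(2s)\le4s\widetilde\tau(s).
\]
Division by $1-e^{-2\delta}\ge\delta/2$ proves the inequality.

The inner function $\det\Psi$ divides $\theta(e^{-s}z)$, which is analytic on the closed disk. It is therefore a finite Blaschke product, and $n_s\le\dim\XX_s<\infty$. If $\theta$ has $d<\infty$ zeros, then $\dim\XX_s\le rd$ for every $s$.
\end{proof}

The second construction is needed when eigenvectors are missing. By \eqref{eq:weight-bound}, the norm in which it approximates an exponential dominates the sampled norm of every admissible design, up to a constant.

\begin{lemma}\label{lem:exponential}
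Suppose that \eqref{eq:fast} holds, that $r_0=r$, and that $\theta$ has a nonconstant singular factor. Let $\eps>0$. For every sufficiently small $\delta>0$, there are $x\in\XX$, a unit vector $v\in\C^r$, and $\lambda$ with $|\lambda|=e^{-\delta}$ such that
\[
 \sum_{t\ge0}\frac{\norm{x_t-\sqrt\delta\,\lambda^tv}^2}{p(t)}\le\eps^2 .
\]
\end{lemma}
\begin{proof}
We pass to a dual extremal problem and then estimate it by harmonic measure.

\emph{Duality.}
We equip $\mathcal M=\{\Theta g:g\text{ a vector polynomial}\}$ with the norm $\norm f_p^2=\sum_tp(t)\norm{f_t}^2$. Suppose that, for some $|z|=e^{-\delta}$ and some unit vector $v$, the functional $f\mapsto\sqrt\delta\ip{f(z)}v$ has norm at most $\eps$ on $\mathcal M$. It then has the form $f\mapsto\sum_t\ip{f_t}{y_t}$ with $\sum_t\norm{y_t}^2/p(t)\le\eps^2$. Since $p\le r$, we have $y\in\ell^2$. The sequence $x=(\sqrt\delta\,\overline z^{\,t}v)_t-y$ is orthogonal to $\mathcal M$, so it belongs to $\XX$ and has the required property.

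We fix $\delta\le1$ for which no such pair $(z,v)$ exists, and we show that $\delta$ cannot be small. For each $|z|=e^{-\delta}$, the values $f(z)$ with $f\in\mathcal M$ and $\norm f_p\le1$ are then dense in a set containing the ball of radius $\eps/\sqrt\delta$. We can therefore choose $f_1,\ldots,f_r$ in the unit ball of $\mathcal M$, depending on $z$, such that
\begin{equation}\label{eq:F-large}
 F=\det(f_1,\ldots,f_r)\quad\text{satisfies}\quad
 |F(z)|\ge\bigl(\eps/(2\sqrt\delta)\bigr)^r .
\end{equation}
Notice that $F/\theta$ is a polynomial.

\emph{Circle means.}
We abbreviate $\Delta=\Delta_\theta$. Let $0<\eta\le1$ and $n=\lceil1/\eta\rceil$. For $t\ge n$, \eqref{eq:fast} gives $np(n)\le\tau(t)\le Ktp(t)$. Hence $e^{-2\eta t}\le Kp(t)/p(n)$ for all $t\ge0$. Also, by \eqref{eq:Delta-rules}, \eqref{eq:Delta-p}, and \eqref{eq:fast},
\[
 \Delta(\eta)\le2\eta\,\widetilde\tau(\eta)\le2\eta\,\tau(n)+p(n)\le Kp(n).
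\]
Hadamard's inequality gives $|F|^{2/r}\le r^{-1}\sum_i\norm{f_i}^2$ pointwise, and therefore
\begin{equation}\label{eq:F-means}
 \int_\T|F(e^{-\eta}\zeta)|^{2/r}\,d\zeta\le\frac K{p(n)}\le\frac K{\Delta(\eta)}.
\end{equation}
The function $\Delta(\eta)=\sum_m|\widehat\theta(m)|^2(1-e^{-2\eta m})$ is continuous, increasing, and concave, and it vanishes at zero. We define $\delta_j$, $j\ge0$, by $\Delta(\delta_j)=2^{-j}\Delta(\delta)$. Concavity gives $\delta_j\le\delta/2$ for $j\ge1$.

\emph{A stopping argument.}
Let $Z$ be planar Brownian motion started at $z$, where $|z|=e^{-\delta}$, and let $\kappa_j$ be its first hitting time of the circle of radius $e^{-\delta_j}$. We denote by $\omega_j(z)$ the probability that $|\theta(Z_{\kappa_j})|<1/2$. Rotation invariance and Chebyshev's inequality give
\begin{equation}\label{eq:omega}
 \int_\T\omega_j(e^{-\delta}\zeta)\,d\zeta\le\tfrac43\Delta(\delta_j).
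\end{equation}
For $j\ge1$, the distribution of $Z_{\kappa_j}$ has density at most $K/\delta$. In particular, $\omega_j(z)\to0$.

Suppose that $|\theta(z)|<1/2$, and let $\kappa$ be the first time at which $|\theta(Z)|=1/2$. The event $\{\kappa>\kappa_j\}$ has probability at most $\omega_j(z)$. Thus, almost surely, $\kappa_{j-1}<\kappa\le\kappa_j$ for some $j\ge1$. Since $|F|^{2/r}$ is subharmonic, \eqref{eq:F-means} gives
\[
 \E\bigl[|F(Z_\kappa)|^{2/r};\,\kappa\le\kappa_j\bigr]
 \le\E|F(Z_{\kappa_j})|^{2/r}\le\frac K{\delta\Delta(\delta_j)}.
\]
We put $q=1/(2r)$. Subharmonicity of $|F/\theta|^q$ and H\"older's inequality yield
\[
 \frac{|F(z)|^q}{|\theta(z)|^q}\le2^q\,\E|F(Z_\kappa)|^q
 \le K\delta^{-1/4}\sum_{j\ge1}\Delta(\delta_j)^{-1/4}\omega_{j-1}(z)^{3/4}.
\]
By \eqref{eq:F-large}, $|F(z)|^q\ge(\eps/2)^{1/2}\delta^{-1/4}$, so the powers of $\delta$ cancel and $F$ disappears from the estimate. We integrate in $z$, using \eqref{eq:omega} and Jensen's inequality, and obtain
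\[
 \int_{\{|\theta(e^{-\delta}\zeta)|<1/2\}}|\theta(e^{-\delta}\zeta)|^{-q}\,d\zeta
 \le K\eps^{-1/2}\sum_{j\ge1}\Delta(\delta_j)^{1/2}\le K\eps^{-1/2}\Delta(\delta)^{1/2}.
\]
We have $\log(1/u)\le u^{-q}/q$ for $u>0$ and $\log(1/u)\le1-u^2$ for $1/2\le u\le1$. Hence
\[
 \int_\T\log\frac1{|\theta(e^{-\delta}\zeta)|}\,d\zeta
 \le K\eps^{-1/2}\Delta(\delta)^{1/2}+\Delta(\delta).
\]
The left side is at least the total mass of the singular measure of $\theta$, while the right side tends to zero with $\delta$. This bounds $\delta$ away from zero.
\end{proof}

\subsection{The counting theorem}
We can now determine the optimal count.

\begin{theorem}\label{thm:main}
Let $A$ be a bounded operator on an infinite-dimensional Hilbert space, let $C:\HH\to\C^r$, and suppose that $(A,C)$ is observable. Define $p$ and $\tau$ by \eqref{eq:tau}.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
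\item For every $0<\eps<1$, there is an admissible design with weights $w_t=1/p(t)$ such that
\[
 N_\mu(R)\le(1+\eps)\tau(R)+18/\eps,\qquad R\ge0.
\]
It satisfies $cS\le G_\mu\le KS$ with constants depending only on $\eps$ and $r$.
\item Every admissible design satisfies $\limsup_{R\to\infty}N_\mu(R)/\tau(R)>0$. If $A$ has only finitely many eigenvalues, then the lower limit is positive as well.
\item If \eqref{eq:slow} holds, then every admissible design satisfies $\limsup_{R\to\infty}N_\mu(R)/\tau(R)\ge1/r$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first construct the design. We then prove (iii), which requires a careful choice of scales, and finish with the case in which \eqref{eq:slow} fails.

\emph{The upper bound.}
We put $M=\lceil8/\eps\rceil$, $n=\lfloor(1+\eps)M\rfloor$, and $\eta=\eps/10$. Then $(1-2\eta)(n-1)>M$ and $n\le18/\eps$. We apply Lemma~\ref{lem:discretize} to $X_t=P_t$, with $1/m$ an integer and $43\sqrt m\le\eta$. The sets $U_i=U\cap[iM,(i+1)M)$ have at most $M/m$ points, and
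\[
 B_i=m\sum_{u\in U_i}\Pi(u)\quad\text{satisfy}\quad
 \tr B_i\le M,\qquad(1-\eta)I\le\sum_iB_i\le2I.
\]
We write $\Pi(u)=\sum_{\ell=1}^rv_{u\ell}v_{u\ell}^*$. Let $\xi_i$ take each value $\sqrt{rM}\,v_{u\ell}$, $u\in U_i$, with probability $m/(rM)$, and let it be zero otherwise. Then $\E\,\xi_i\xi_i^*=B_i$.

On any finite-dimensional subspace $\mathcal F$, finitely many of the compressed operators $B_i$ have sum at least $(1-2\eta)I$. We apply Lemma~\ref{lem:select} to the projections of $(1-2\eta)^{-1/2}\xi_i$. Since $v_{u\ell}v_{u\ell}^*\le\Pi(u)$, we obtain a set $U'\subset U$ with at most $n$ points in each $U_i$ such that
\[
 \sum_{u\in U'}\ip{\Pi(u)x}x\ge c\norm x^2,\qquad x\in\mathcal F,
\]
where $c$ depends only on $\eps$ and $r$. We let $\mathcal F$ increase to a dense subspace and take a diagonal limit of the sets $U'$. The inequality passes to the limit because its terms are dominated by the convergent series over $U$. Thus $cI\le\sum_{U'}\Pi(u)\le(2/m)I$.

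Let $T$ consist of the times $t$ whose intervals in Lemma~\ref{lem:discretize} meet $U'$. Each of these intervals has length $p(t)\le r$ and contains at most $r/m+2$ points of $U$. Hence the weights $1/p(t)$ on $T$ give the asserted frame bounds. The times $t\le R$ correspond to $u<\tau(R)$, so $N_\mu(R)\le n(\tau(R)/M+1)$. This proves (i).

\emph{Scales of slow growth.}
We now assume \eqref{eq:slow}. There are pairs $(t_0,L)$, with $t_0$ an integer and both entries arbitrarily large, such that
\begin{equation}\label{eq:flat}
 p(t_0)\le\frac{\tau_0}{L^4t_0},\qquad\tau_0=\tau(t_0).
\end{equation}
For such a pair, we put
\[
 \delta=\frac1{Lt_0},\qquad s=\frac1{L^2t_0},\qquad R=L^3t_0.
\]
Monotonicity of $p$ gives $\tau(R)\le(1+1/L)\tau_0$, $\widetilde\tau(s)\le2\tau_0$, and $\widetilde\tau(2\delta)\ge e^{-4/L}\tau_0$. By Lemma~\ref{lem:damped},
\begin{equation}\label{eq:many}
 n_s\ge(1-o(1))\tau(R)\qquad(L\to\infty).
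\end{equation}
In particular, $n_s$ is unbounded. The same lemma shows that $A$ has infinitely many eigenvalues. Since $r_0=r$, their rates accumulate at zero and only there.

We claim that the pairs can be chosen so that, in addition,
\begin{equation}\label{eq:no-drop}
 p(t)\ge\frac{\tau_0}{t_0}\Bigl(\frac{t_0}t\Bigr)^{12}e^{-st},\qquad t>R.
\end{equation}
Suppose first that $t^{10}p(t)\to\infty$. We take a large $t_1$ for which $\tau(t_1)/(t_1p(t_1))$ is large, and let $t_0$ minimize $t^{10}p(t)$ over $t\ge t_1$. Then $t_0p(t_0)\le t_1p(t_1)$, so the number $L$ defined by equality in \eqref{eq:flat} is large. For $t>L^3t_0$,
\[
 p(t)\ge p(t_0)(t_0/t)^{10}=\frac{\tau_0}{t_0}L^{-4}(t_0/t)^{10}\ge\frac{\tau_0}{t_0}(t_0/t)^{12}.
\]

Otherwise, the set $\mathcal D=\{t\ge1:p(t)\le t^{-9}\}$ is infinite. Let $\sigma(t)$ be the largest rate not exceeding $1/t$. This function is positive and nonincreasing, and it tends to zero. There are therefore arbitrarily large $t_0\in\mathcal D$ such that $\sigma(t)<\sigma(t_0)$ for all $t\in\mathcal D$ with $t>t_0$. We take $L=t_0$, so that \eqref{eq:flat} holds, $s=t_0^{-3}$, and $R=t_0^4$. We put $\sigma=\sigma(t_0)$. The first inequality in \eqref{eq:eigen-test}, at time $t_0$, gives $\sigma\le2e^2t_0^{-9}\le s/2$. If $t\in\mathcal D$ and $t>t_0$, then $\sigma>1/t$, and the same inequality gives $p(t)\ge(2t)^{-1}e^{-st}$. If $t\notin\mathcal D$, then $p(t)>t^{-9}$. In both cases $p(t)\ge t^{-9}e^{-st}$. Finally, $\tau_0\le t_0$ for large $t_0$, and $(t_0/t)^{12}\le t^{-9}$ for $t>t_0^4$. This proves \eqref{eq:no-drop}.

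\emph{The lower bound under slow growth.}
Suppose that an admissible design has $\limsup N_\mu/\tau<1/r$. We take a pair satisfying \eqref{eq:flat} and \eqref{eq:no-drop}. Let $G'$ be the Gramian on $\XX$ of the samples after time $R$, and let $E$ be its spectral projection for $[0,\alpha/2]$. The samples up to time $R$ are injective on $\ran E$, so $\rank E\le rN_\mu(R)$. Since $I-E\le(2/\alpha)G'$ and $0\le Q_s\le I$,
\begin{equation}\label{eq:trace-count}
 n_s\le rN_\mu(R)+\frac2\alpha\tr(Q_sG')
 =rN_\mu(R)+\frac2\alpha\sum_{t\in T,\ t>R}w_te^{-2st}p_{\XX_s}(t).
\end{equation}
For $t>R$, we have $st>L$ and $t/t_0=L^2st\le(st)^3$. Monotonicity of $p_{\XX_s}$ gives $p_{\XX_s}(t)\le e^2sn_s$. Together with \eqref{eq:weight-bound}, \eqref{eq:no-drop}, and $st_0\le1$, this bounds the $t$-th term of the sum by
\[
 e^2r\beta\,\frac{n_s}{\tau_0}\,(st)^{36}e^{-st}.
\]
When $t_0$ is large, $N_\mu(t)\le\tau(t)\le\tau_0(1+st)$ for $t>R$. Grouping the times according to the integer part of $st$, we bound the sum in \eqref{eq:trace-count} by
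\[
 e^2r\beta\,n_s\sum_{j\ge L-1}(j+2)^{37}e^{-j}=o(n_s).
\]
Now \eqref{eq:many} gives $rN_\mu(R)\ge(1-o(1))\tau(R)$ along a sequence $R\to\infty$, a contradiction. This proves (iii). It also proves (ii) under \eqref{eq:slow}, since $A$ then has infinitely many eigenvalues.

\emph{The remaining case.}
We assume \eqref{eq:fast}. By \eqref{eq:weight-bound} and monotonicity of $p$,
\begin{equation}\label{eq:mass}
 \frac{\mu([0,R])}R\le\frac{r\beta N_\mu(R)}{R\,p(\lfloor R\rfloor)}
 \le K\frac{N_\mu(R)}{\tau(R)},\qquad R\ge1.
\end{equation}
Suppose that $A$ has infinitely many eigenvalues. Then it has arbitrarily small rates. If $N_\mu=o(\tau)$, then $\mu([0,R])=o(R)$, and
\[
 \sigma\sum_{t\in T}w_te^{-2\sigma t}=2\sigma^2\int_0^\infty\mu([0,R])e^{-2\sigma R}\,dR
 \longrightarrow0\qquad(\sigma\downarrow0).
\]
This contradicts \eqref{eq:eigen-test}.

Suppose finally that $A$ has only finitely many eigenvalues. Then $r_0=r$ and $\theta$ has finitely many zeros. Since $\dim\XX=\infty$, it has a nonconstant singular factor, and Lemma~\ref{lem:exponential} applies. For $\delta\le1$, the exponential in that lemma has squared $\ell^2$ norm between $1/2$ and $2$. Its distance from $x$ is at most $\sqrt r\,\eps$ in $\ell^2$ and at most $\sqrt{r\beta}\,\eps$ in the sampled norm. We fix a small $\eps$ and apply the frame inequalities to $x$. This gives
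\[
 c\le\delta\sum_{t\in T}w_te^{-2\delta t}\le K\qquad\text{for all small }\delta>0.
\]
The upper bound implies $\mu([0,R])\le e^2KR$ for large $R$. For a large fixed $\Lambda$, the times $t>\Lambda/\delta$ therefore contribute at most $c/2$ to the middle expression. Hence $\mu([0,\Lambda/\delta])\ge c/(2\delta)$ for all small $\delta$, and \eqref{eq:mass} gives $\liminf N_\mu/\tau>0$.
\end{proof}

For $r=1$ and $Cx=\ip xf$, we have $p(t)\asymp\norm{(A^*)^tf}^2$. Part (i) thus says that every frame of the form $((A^*)^tf)_{t\ge0}$ has a subsequence, with counting function at most $(1+\eps)\tau+O(1)$, that becomes a frame after normalization.

\subsection{Normal operators and real times}\label{subsec:normal}
For normal operators, the count can be read off from the spectrum, and real sampling times do not improve its order. We return to the original norm and use real powers defined by a fixed branch of the argument. An observable normal operator with finitely many sensors has an orthonormal eigenbasis $(e_j)_{j\ge1}$ \cite{ACCMP17,CMPP20}. We denote the eigenvalues by $\lambda_j$.

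\begin{proposition}\label{prop:normal}
If $A$ is normal, then $\tau(R)\asymp\sum_j\min\{1,R(1-|\lambda_j|)\}$ for $R\ge1$, and every admissible real design satisfies
\[
 \limsup_{R\to\infty}\frac{N_\mu(R)}{\tau(R)}\ge\frac{a\alpha}{rb\beta}.
\]
\end{proposition}
\begin{proof}
Observability gives $\norm{Ce_j}^2\asymp1-|\lambda_j|^2$. The function $H(t)=\norm{CA^t}_{\HS}^2=\sum_j\norm{Ce_j}^2|\lambda_j|^{2t}$ satisfies $ap(t)\le H(t)\le bp(t)$ at integer times. Summation proves the first assertion.

Since $|\lambda_j|\to1$, we may order the eigenvalues by increasing modulus. Let $H_n$ be the sum of the first $n$ terms of $H$, where $\lambda_n\ne0$. Then $H_n(t)|\lambda_n|^{-2t}$ is nonincreasing and $(H-H_n)(t)|\lambda_n|^{-2t}$ is nondecreasing, so $H_n/H$ is nonincreasing. Suppose that $N_\mu\le\gamma\tau+K$. Since $w_tH(t)\le r\beta$, integration over the level sets of $H_n/H$ gives
\[
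 \alpha n\le\sum_{t\in T}w_tH_n(t)\le r\beta\sum_{t\in T}\frac{H_n(t)}{H(t)}
 \le r\beta\Bigl(\gamma\sum_{t\in\Nzero}p(t)\frac{H_n(t)}{H(t)}+K\Bigr)
 \le r\beta\Bigl(\frac{\gamma bn}a+K\Bigr).
\]
We divide by $n$ and let $n\to\infty$.
\end{proof}

\section{The exact coefficient for several sensors}\label{sec:sensors}
We first solve a finite-dimensional problem. We then apply its solution to blocks of eigenvalues of a positive operator and join the blocks into one design.

\subsection{Sampling times in finite dimensions}
Let $D$ be any complex $n\times n$ matrix, $n\ge1$, and let $V:\C^n\to\C^r$ be linear. For a subspace $W\subset\C^r$, we put
\[
 \mathcal U(W)=\{x\in\C^n:Ve^{-tD}x\in W\text{ for all }t\in\R\},\qquad
 \chi(D,V)=\max_{W\ne\{0\}}\frac{\dim\mathcal U(W)}{\dim W}.
\]

\begin{proposition}\label{prop:finite}
Suppose that $\mathcal U(\{0\})=\{0\}$, and put $\chi=\chi(D,V)$. The map $x\mapsto(Ve^{-t_\ell D}x)_{\ell=1}^k$ is never injective if $k<\chi$. It is injective for almost every $\mathbf t=(t_1,\ldots,t_k)$ if $k\ge\lfloor\chi\rfloor+r-1$.
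\end{proposition}
\begin{proof}
On $\mathcal U(W)$ the map has rank at most $k\dim W$, which proves the first assertion. Let $E(\mathbf t)$ be its kernel. By analyticity of minors, $\dim E(\mathbf t)$ has the same value $d_k$ for almost every $\mathbf t\in\R^k$. The space $F(u;\mathbf t)=Ve^{-uD}E(\mathbf t)$ then has dimension $\rho_k=d_k-d_{k+1}$ for almost every $(u,\mathbf t)$. Adding a time can only shrink $F$, so $r\ge\rho_0\ge\rho_1\ge\cdots$. If $\rho_k=0$, then $E(\mathbf t)\subset\mathcal U(\{0\})$ for almost every $\mathbf t$, and $d_k=0$.

We claim that $\rho_k=\rho_{k+1}=\rho>0$ implies $\chi\ge k+2$. Under this assumption, $F(u;\mathbf t,t')=F(u;\mathbf t)$ for almost every $(u,\mathbf t,t')\in\R^{k+2}$. By symmetry, replacing one coordinate of $\mathbf t$ by $t'$ leaves $F(u;\mathbf t)$ unchanged almost everywhere. After $k$ replacements, Fubini's theorem shows that $F(u;\mathbf t)=W(u)$ almost everywhere, for a subspace depending only on $u$. Translating all times by $h$ replaces $E(\mathbf t)$ by $e^{hD}E(\mathbf t)$, so
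\[
 F(u+h;t_1+h,\ldots,t_k+h)=F(u;\mathbf t).
\]
Hence $W(u)$ is almost everywhere equal to one subspace $W$ of dimension $\rho$. Continuity in $u$ gives $E(\mathbf t)\subset\mathcal U(W)$ for almost every $\mathbf t\in\R^k$.

For $\ell<k$ and almost all times, the space $\mathcal U(W)\cap E(t_1,\ldots,t_\ell)$ contains such a kernel and is therefore mapped onto $W$ by $Ve^{-t_{\ell+1}D}$. Each of the $k$ samples thus lowers its dimension by exactly $\rho$. It follows that $\dim\mathcal U(W)=k\rho+d_k\ge(k+2)\rho$, which proves the claim.

Taking $W=\ran V$ shows that $\chi\ge1$. By the claim, the sequence $(\rho_k)$ decreases strictly from the index $\lfloor\chi\rfloor-1$ until it reaches zero. This takes at most $r$ steps.
\end{proof}

\subsection{Positive operators}
Let $A\ge0$. By \cite[Theorem~2.1]{KW26}, $\ker A$ is finite dimensional, and its orthogonal complement has an orthonormal basis with $Ae_j=e^{-s_j}e_j$ and $s_0\ge s_1\ge\cdots\to0$. We put $v_j=s_j^{-1/2}Ce_j$, so that $\norm{v_j}\asymp1$. The energy of the output outside a subspace $W\subset\C^r$ is measured by
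\begin{equation}\label{eq:SW}
 S^W=\sum_{t\ge0}A^tC^*P_{W^\perp}CA^t,\qquad
 \ip{S^We_j}{e_l}=\frac{\sqrt{s_js_l}}{1-e^{-s_j-s_l}}\ip{P_{W^\perp}v_j}{v_l}.
\end{equation}
There is an $h>0$ such that
\begin{equation}\label{eq:lacunary}
 s_{j+r}\le e^{-h}s_j,\qquad j\ge0.
\end{equation}
Indeed, $C$ is injective on each eigenspace, so $s_{j+r}<s_j$. If the ratio tended to one along a subsequence, the corresponding compressions of $S=S^{\{0\}}$ would approach Gram matrices of $r+1$ vectors in $\C^r$, contrary to $S\ge aI$.

Let $E_R$ be the spectral projection of $A$ for $[0,e^{-1/R}]$. For $R\ge1$, we have $\norm{S_Re_j}\le K\sqrt{Rs_j}$ and $\norm{(S-S_R)e_j}\le Ke^{-Rs_j}$. Summation by means of \eqref{eq:lacunary} gives
\begin{equation}\label{eq:localization}
 \norm{S_R(I-E_R)}_1+\norm{(S-S_R)E_R}_1=O(1).
\end{equation}
In particular, $\tau(R)=\rank E_R+O(1)=n_A(R)+O(1)$.

We now define the local form of the obstruction. For a block length $L$, let $J_i=\{iL,\ldots,iL+L-1\}$ and $\HH_i=\operatorname{span}\{e_j:j\in J_i\}$. Let $d_\eps(i,W)$ be the number of eigenvalues not exceeding $\eps$ of the compression of $S^W$ to $\HH_i$. We put
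\[
 \chi_\eps(i)=\max_{W\ne\{0\}}\frac{d_\eps(i,W)}{\dim W},\qquad
 \overline\chi(L)=\lim_{\eps\downarrow0}\ \limsup_{n\to\infty}\frac1{nL}\sum_{i<n}\chi_\eps(i).
\]
The frequency of long gaps is
\[
 g(\Gamma)=\limsup_{n\to\infty}\frac1n\#\{j<n:s_j/s_{j+1}>\Gamma\}.
\]
If $n_A(R)\ge c\log R$ for large $R$, then $\log(s_0/s_n)=O(n)$ and $g(\Gamma)=O(1/\log\Gamma)$.

\begin{theorem}\label{thm:sensors}
Let $A\ge0$ and $C:\HH\to\C^r$ form an observable pair, and suppose that $g(\Gamma)\to0$ as $\Gamma\to\infty$. Then
\[
 \Dens(A,C)=\lim_{L\to\infty}\overline\chi(L).
\]
\end{theorem}
\begin{proof}
We work with real designs. We show that every admissible design satisfies $\limsup N_\mu/n_A\ge\overline\chi(L)-K_\mu/L$, and that $\Dens(A,C)\le\overline\chi(L)+K/L$, with constants independent of $L$. These inequalities give both the existence of the limit and its value.

We fix $L>r+2$ and choose $\Gamma$ with $g(\Gamma)\le L^{-2}$. A block is \emph{regular} if $s_j/s_{j+1}\le\Gamma$ for all $j\in J_i$. The other blocks have upper density at most $1/L$. We denote the largest and smallest rates in $J_i$ by $\sigma_i$ and $\sigma_i'$.

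\emph{The lower bound.}
Let $\mu$ be admissible. Testing on $e_j$ gives $\sum_tw_ts_je^{-2s_jt}\le K_\mu$. For $j\in J_i$, we have
\begin{equation}\label{eq:compare}
\begin{aligned}
 s_je^{-2s_jt}&\le e^2\,\frac{s_j}{\sigma_i}\;\sigma_ie^{-2\sigma_it},&&t\le1/\sigma_i,\\
 s_je^{-2s_jt}&\le\frac{s_j}{\sigma_i'}\,e^{2-2s_j/\sigma_i'}\;\sigma_i'e^{-2\sigma_i't},&&t>1/\sigma_i'.
\end{aligned}
\end{equation}
By \eqref{eq:lacunary}, the Gramian of the samples outside $I_i=(1/\sigma_i,1/\sigma_i']$ therefore has trace at most $K_\mu$ on $\HH_i$, uniformly in $L$.

Let the block be regular, let $W$ attain $\chi_\eps(i)$, and let $\mathcal E\subset\HH_i$ be the spectral subspace counted by $d_\eps(i,W)$. For a unit vector $x\in\mathcal E$, the function $y(t)=P_{W^\perp}CA^tx$ satisfies
\[
 \norm{y(t)}\le K\sigma_i^{1/2},\qquad\norm{y'(t)}\le K\sigma_i^{3/2},\qquad
 \sum_{t\in\Nzero}\norm{y(t)}^2\le\eps.
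\]
If $\norm{y(t)}=\eta\sigma_i^{1/2}$, then $\norm y\ge\eta\sigma_i^{1/2}/2$ on an interval of length $c\eta/\sigma_i$. Hence $\eta^3\le K(\eps+\sigma_i)$. Also, $\mu(I_i)\le K_\mu/\sigma_i'\le K_\mu\Gamma^L/\sigma_i$. For small $\eps$ and all large $i$, the $W^\perp$-components of the samples in $I_i$ thus contribute at most one to the trace on $\mathcal E$.

Suppose that $I_i$ contains $k$ sampling times. Their $W$-components vanish on a subspace of $\mathcal E$ of dimension at least $d_\eps(i,W)-k\dim W$. The trace of $G_\mu$ on this subspace is at most $K_\mu+1$ and at least $\alpha$ times its dimension. Consequently, $k\ge\chi_\eps(i)-K_\mu$. The intervals $I_i$ are disjoint, $\chi_\eps(i)\le L$ for every block, and $n_A(1/\sigma'_{n-1})=nL+O(1)$. Summing over $i<n$ proves the lower bound.

\emph{Sampling one block.}
We fix $\eps>0$. We claim that there is a $c>0$ with the following property. For every regular block with $i$ large, there are at most $\chi_\eps(i)+r$ times $t_{i\ell}\in[1/\sigma_i,2/\sigma_i]$ such that the matrix
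\[
 M_i=\bigl(e^{-s_jt_{i\ell}}v_j\bigr)_{\ell;\,j\in J_i},
\]
with $r$ rows for each $\ell$, is bounded below by $c$. Otherwise, we take a sequence of regular blocks on which the claim fails with $c\to0$ and $i\to\infty$. Along a subsequence, $\operatorname{diag}(s_j/\sigma_i)_{j\in J_i}$ converges to a positive invertible matrix $D$, and $(v_j)_{j\in J_i}$ converges to a matrix $V$. By \eqref{eq:SW}, the compressions of $S^W$ converge to
\begin{equation}\label{eq:limit-gramian}
 \int_0^\infty D^{1/2}e^{-tD}V^*P_{W^\perp}Ve^{-tD}D^{1/2}\,dt,
\end{equation}
whose kernel has dimension $\dim\mathcal U(W)$. Thus $\mathcal U(\{0\})=\{0\}$, and eventually $\chi(D,V)\le\chi_\eps(i)$. Proposition~\ref{prop:finite} provides at most $\chi(D,V)+r$ times in $[1,2]$ that are injective for $(D,V)$. After rescaling, they work for all late blocks of the subsequence with one lower bound. This contradiction proves the claim.

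Let $J_i'$ consist of the first $L-r$ indices of $J_i$. By the Cauchy--Binet formula, $M_i$ has a square submatrix $M_i'$ with column set $J_i'$ and uniformly bounded inverse.

\emph{Joining the blocks.}
We delay the samples of each of these blocks by $T_i=\Lambda/\sigma_i$, where $\Lambda$ will be large. Let $\mu$ assign weight $1/\sigma_i$ to each time $T_i+t_{i\ell}$. Since these times exceed $1/\sigma_i$,
\begin{equation}\label{eq:main-count}
 \limsup_{R\to\infty}\frac{N_\mu(R)}{n_A(R)}\le
 \limsup_{n\to\infty}\frac1{nL}\sum_{i<n}\chi_\eps(i)+\frac rL.
\end{equation}
The analysis matrix has entries $(s_j/\sigma_i)^{1/2}e^{-s_j(T_i+t_{i\ell})}v_j$, of norm at most $Ke^{-c|j-iL|}$. Hence $G_\mu$ is bounded, and its matrix has exponential off-diagonal decay.

We consider the sampled blocks among the first $n$ and number them consecutively. Let $Z$ be the square submatrix of the analysis matrix formed by the rows and columns of their matrices $M_i'$. We show that
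\begin{equation}\label{eq:determinant}
 |\det Z|\ge e^{-Kn},
\end{equation}
with $K$ independent of $n$. The row factors $\sigma_i^{-1/2}$ and the column factors $s_j^{1/2}$ contribute at least $\Gamma^{-L^2n}$, and we remove them. We put $\varrho_i=e^{h/2}\sigma_{i+1}$. For $j\in J'_{i'}$, \eqref{eq:lacunary} gives $s_j\ge e^{h/2}\varrho_i$ if $i'\le i$, and $s_j\le e^{-h/2}\varrho_i$ if $i'>i$. In both cases,
\[
 |s_j-\varrho_i|(T_{i+1}-T_i)\ge c_h\Lambda .
\]
We choose numbers with $a_{i+1}-a_i=\varrho_i(T_{i+1}-T_i)$. We multiply the rows of block $i$ by $e^{a_i}$ and the column $j\in J'_{i'}$ by $e^{s_jT_{i'}-a_{i'}}$. The entries become the coordinates of
\[
 \exp\bigl(a_i-a_{i'}-s_j(T_i-T_{i'})\bigr)\,e^{-s_jt_{i\ell}}v_j .
\]
The first exponent vanishes for $i=i'$. Otherwise it is a sum of $|i-i'|$ terms, each at most $-c_h\Lambda$. The rescaled matrix therefore differs from $\bigoplus_iM_i'$ by $O(e^{-c_h\Lambda})$ in norm. We fix $\Lambda$ so large that its singular values are bounded below independently of $n$. The factors $e^{a_i}$ cancel in the determinant, so the rescaling multiplies it by at most $e^{\Lambda Ln}$. This proves \eqref{eq:determinant}.

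Since $\norm Z$ is bounded, \eqref{eq:determinant} gives a $\gamma>0$, independent of $n$, such that $Z^*Z$ has at most $n$ eigenvalues in $[0,\gamma]$. Let $F_n$ be the projection onto the first $nL$ vectors $e_j$, and let $G_n$ be the compression of $G_\mu$ to its range. At most $(r+1+o(1))n$ columns were omitted from $Z$. By the min--max principle, $G_n$ has at most $(r+2+o(1))n$ eigenvalues in $[0,\gamma]$.

Exponential decay gives $\norm{F_nG_\mu-G_\mu F_n}_1=O(1)$. Hence $\tr(F_n\varphi(G_\mu))-\tr\varphi(G_n)$ is $O(1)$ for every polynomial $\varphi$ and $o(n)$ for every continuous $\varphi$. We take $\mathbf 1_{[0,\gamma/2]}\le\varphi\le\mathbf 1_{[0,\gamma]}$ on $[0,\infty)$. The spectral projection $Q$ of $G_\mu$ for $[0,\gamma/2]$ then satisfies
\begin{equation}\label{eq:defect}
 \tr(QE_R)\le(\eta+o(1))n_A(R),\qquad\eta=(r+2)/L.
\end{equation}

\emph{Completion.}
It remains to observe $\ran Q$ without destroying the upper frame bound. We put $Y=Q+\sqrt\eta\,(I-Q)$ and apply Lemma~\ref{lem:discretize} to $X_t=YP_tY/b$, with $43\sqrt m=a/(2b)$. This gives an integer design $\nu$ such that
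\[
 \norm{Y(G_\nu-S)Y}\le a/2,\qquad N_\nu(R)\le\frac{\tr(Y^2S_R)}{bm}+1.
\]
Since $Y$ is invertible, $G_\nu$ is bounded. Moreover, $QG_\nu Q\ge(a/2)Q$ and $G_\mu\ge(\gamma/2)(I-Q)$. Thus $\mu$ controls $(I-Q)x$, and
\[
 \sqrt{a/2}\,\norm{Qx}\le\norm{G_\nu^{1/2}x}+\norm{G_\nu}^{1/2}\norm{(I-Q)x}.
\]
Hence $\mu+\nu$ is admissible. By \eqref{eq:localization} and \eqref{eq:defect},
\[
 \tr(Y^2S_R)\le b\tr(Y^2E_R)+O(1)\le b(2\eta+o(1))n_A(R).
\]
We combine this with \eqref{eq:main-count} and let $\eps\downarrow0$. The result is $\Dens(A,C)\le\overline\chi(L)+r/L+2(r+2)/(mL)$. Since $m$ depends only on $a$ and $b$, the proof is complete.
\end{proof}

\begin{corollary}\label{cor:periodic}
Let $A\ge0$, and suppose that the ratios of consecutive distinct rates lie in a compact subset of $(1,\infty)$. Let $Y_l$ be the image under $C$ of the eigenspace of the $l$-th distinct rate, and suppose that $Y_{l+q}=Y_l$ for all $l$. Then \eqref{eq:periodic} holds.
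\end{corollary}
\begin{proof}
Let $\mathfrak m$ be the right side of \eqref{eq:periodic}. Up to a bounded number of indices, a block consists of complete periods. Eigenvectors that $C$ maps into $W$ belong to $\ker S^W$, so $\chi_\eps(i)\ge L\mathfrak m-O(1)$, uniformly in $L$. Conversely, we let $\eps\to0$ and $i\to\infty$ and pass to the limit \eqref{eq:limit-gramian}, with the maximizing subspaces converging to $W$. Along the subsequence, the numbers $d_\eps$ are eventually at most $\dim\mathcal U(W)$. The space $\mathcal U(W)$ splits along the eigenspaces of $D$. Distinct rates remain distinct in the limit, and $V$ maps each eigenspace injectively into the corresponding $Y_l$. Hence $\dim\mathcal U(W)\le(L\mathfrak m+O(1))\dim W$. Thus $\overline\chi(L)=\mathfrak m+O(1/L)$.
\end{proof}

\begin{remark}
The gap hypothesis in Theorem~\ref{thm:sensors} cannot be omitted. Let $s_j=2^{-j^2}$, and let $v_j$ run periodically through the standard basis of $\C^3$. This is a direct sum of three observable scalar systems. The off-diagonal entries in \eqref{eq:SW} tend to zero, so $\overline\chi(L)\to1/3$. However, \eqref{eq:compare}, applied with the rates $s_{j-1}$ and $s_{j+1}$, shows that every admissible design has a time in $(1/s_{j-1},1/s_{j+1}]$ for all large $j$. Hence $\Dens(A,C)\ge1/2$.
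\end{remark}

\section{A normal orbit with vanishing counting coefficient}\label{sec:example}
When $\tau$ grows like a power, postponing all samples by a fixed factor lowers the counting coefficient. In the following example, faster modes also oscillate faster. A filter can therefore separate them from the slower modes even after they have decayed by a large factor.

\begin{proposition}\label{prop:example}
There is an observable pair with $A$ normal and $r=1$ such that, for every $\eps>0$, some admissible design satisfies
\[
 \limsup_{R\to\infty}\frac{N_\mu(R)}{\tau(R)}\le\eps,\qquad
 \liminf_{R\to\infty}\frac{N_\mu(R)}{\tau(R)}=0.
\]
\end{proposition}
\begin{proof}
For $k\ge4$, we put $s_k=2^{-k^2}$, $n_k=8^{-k}/s_k$, $d_k=4^k$, and $M_k=8n_kd_k=2^{3-k}/s_k$. The eigenvalues of level $k$ are
\[
 \lambda=\exp(-s_k+2\pi im/M_k),\qquad2n_k\le m<3n_k.
\]
On an orthonormal basis, we define $Ae_\lambda=\lambda e_\lambda$ and $Ce_\lambda=\sqrt{s_k}$. The arcs of length $s_k$ centered at the points $\lambda/|\lambda|$ are pairwise disjoint. The eigenvalues are therefore separated in the pseudohyperbolic metric, and $\sum_\lambda(1-|\lambda|)\delta_\lambda$ is a Carleson measure. They form an interpolating sequence, and $(A,C)$ is observable by \cite{ACMT17}.

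We fix an integer $\Lambda\ge1$ and put $T_k=\Lambda/s_k$. The $k$-th window consists of the times $T_k+d_k\ell$, $0\le\ell<16n_k$, each with weight $8^k=1/(n_ks_k)$. Since $p(t)\asymp\sum_k8^{-k}e^{-2s_kt}$, we have $\tau(T_k)\ge T_kp(T_k)\ge c\Lambda n_k$ for large $k$, with $c$ independent of $\Lambda$. At most $32n_k$ times precede $T_{k+1}$. Hence the upper limit is at most $32/(c\Lambda)$. The lower limit is zero because $n_{k-1}/n_k\to0$.

Let $U$ be the analysis operator, and let $U_{kj}$ be its block from level $j$ to window $k$. For $j<k$, we have $\norm{U_{kj}}_{\HS}^2\le16\cdot2^{k^2}\exp(-4^k)$, so these blocks together form a Hilbert--Schmidt operator. For $j\ge k$, the frequencies $md_k/M_j$ are $d_k/M_j$-separated modulo one. The large sieve inequality \cite{MV73} gives
\[
 \norm{U_{kj}}^2\le8^ks_j(16n_k+M_j/d_k)\le24\cdot2^{k-j}.
\]
Thus $U$ is bounded.

To find an approximate left inverse, we use the polynomials
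\[
 \Phi_k(z)=\Bigl(\frac{1-z^{8n_k}}{8n_k(1-z)}\Bigr)^2=\sum_{0\le\ell<16n_k}\varphi_{k\ell}z^\ell,
 \qquad0\le\varphi_{k\ell}\le\frac1{8n_k}.
\]
For $\lambda$ of level $k$ and unweighted data $y_\ell$ in window $k$, we put
\[
 (Fy)_\lambda=s_k^{-1/2}\lambda^{-T_k}\sum_\ell\varphi_{k\ell}\lambda^{-d_k\ell}y_\ell .
\]
Parseval's identity for the discrete Fourier transform of order $8n_k$ bounds the sum of $|(Fy)_\lambda|^2$ over level $k$ by $Ke^{2\Lambda}8^k\sum_\ell|y_\ell|^2$. Hence $F$ is bounded as an operator on the weighted samples. For $\lambda'$ of level $j$,
\[
 (FUe_{\lambda'})_\lambda=(s_j/s_k)^{1/2}(\lambda'/\lambda)^{T_k}\,\Phi_k(z),\qquad z=(\lambda'/\lambda)^{d_k}.
\]
For $j=k$, these entries form the identity matrix. For $j>k$, we have $1\le|z|^{8n_k}\le e$ and $-\arg z/(2\pi)\in(5/32,3/8)$, so $|\Phi_k(z)|\le Kn_k^{-2}$. The squares of all entries with $j>k$ therefore have sum at most
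\[
 Ke^{2\Lambda}\sum_kn_k^{-3}\sum_{j>k}\frac{n_js_j}{s_k}\le Ke^{2\Lambda}\sum_kn_k^{-2}<\infty.
\]
The part with $j<k$ is Hilbert--Schmidt because $F$ is bounded. Thus $FU-I$ is compact, and $U$ has closed range and finite-dimensional kernel. Finitely many additional times make $U$ bounded below \cite[Lemma~2.4]{KW26}, and they change neither limit. Taking $\Lambda$ large completes the proof.
\end{proof}

For this system, the optimal coefficient relative to $\tau$ is zero. By Theorem~\ref{thm:main}(ii), no admissible design attains it.

\begin{thebibliography}{99}
\small
\bibitem{ACFT24} P.-A. Absil, I. Cojuhari, I. Fiodorov, and A. L. Tits, \emph{Strong versions of impulsive controllability and sampled observability}, Automatica \textbf{169} (2024), 111865.
\bibitem{Ahern79} P. Ahern, \emph{The mean modulus and the derivative of an inner function}, Indiana Univ. Math. J. \textbf{28} (1979), 311--347.
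\bibitem{ACCMP17} A. Aldroubi, C. Cabrelli, A. F. \c{C}akmak, U. Molter, and A. Petrosyan, \emph{Iterative actions of normal operators}, J. Funct. Anal. \textbf{272} (2017), 1121--1146.
\bibitem{ACMT17} A. Aldroubi, C. Cabrelli, U. Molter, and S. Tang, \emph{Dynamical sampling}, Appl. Comput. Harmon. Anal. \textbf{42} (2017), 378--401.
\bibitem{BSS12} J. Batson, D. A. Spielman, and N. Srivastava, \emph{Twice-Ramanujan sparsifiers}, SIAM J. Comput. \textbf{41} (2012), 1704--1721.
\bibitem{Bownik24} M. Bownik, \emph{Selector form of Weaver's conjecture and frame sparsification}, arXiv:2405.18235.
\bibitem{BVV25} M. Bownik and J. T. van Velthoven, \emph{On exponential frames near the critical density}, Adv. Math. \textbf{467} (2025).
\bibitem{CMPP20} C. Cabrelli, U. Molter, V. Paternostro, and F. Philipp, \emph{Dynamical sampling on finite index sets}, J. Anal. Math. \textbf{140} (2020), 637--667.
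\bibitem{CHP20} O. Christensen, M. Hasannasab, and F. Philipp, \emph{Frame properties of operator orbits}, Math. Nachr. \textbf{293} (2020), 52--66.
\bibitem{DK06} K. Dyakonov and D. Khavinson, \emph{Smooth functions in star-invariant subspaces}, Contemp. Math. \textbf{393} (2006), 59--66.
\bibitem{Edmonds65} J. Edmonds, \emph{Minimum partition of a matroid into independent subsets}, J. Res. Nat. Bur. Standards \textbf{69B} (1965), 67--72.
\bibitem{FS19} D. Freeman and D. Speegle, \emph{The discretization problem for continuous frames}, Adv. Math. \textbf{345} (2019), 784--813.
\bibitem{KW26} I. A. Krishtal and J. Wu, \emph{Totally positive interpolation and critical sampling of positive operator orbits}, arXiv:2611.20122.
\bibitem{Landau67} H. J. Landau, \emph{Necessary density conditions for sampling and interpolation of certain entire functions}, Acta Math. \textbf{117} (1967), 37--52.
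\bibitem{MSS15} A. W. Marcus, D. A. Spielman, and N. Srivastava, \emph{Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem}, Ann. of Math. (2) \textbf{182} (2015), 327--350.
\bibitem{MV73} H. L. Montgomery and R. C. Vaughan, \emph{The large sieve}, Mathematika \textbf{20} (1973), 119--134.
\bibitem{NS62} D. J. Newman and H. S. Shapiro, \emph{The Taylor coefficients of inner functions}, Michigan Math. J. \textbf{9} (1962), 249--255.
\bibitem{NOU16} S. Nitzan, A. Olevskii, and A. Ulanovskii, \emph{Exponential frames on unbounded sets}, Proc. Amer. Math. Soc. \textbf{144} (2016), 109--118.
\bibitem{Shidlovskii89} A. B. Shidlovskii, \emph{Transcendental numbers}, de Gruyter, Berlin, 1989.
\bibitem{SOJ21} M. Siami, A. Olshevsky, and A. Jadbabaie, \emph{Deterministic and randomized actuator scheduling with guaranteed performance bounds}, IEEE Trans. Automat. Control \textbf{66} (2021), 1686--1701.
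\bibitem{SzNF} B. Sz.-Nagy, C. Foias, H. Bercovici, and L. K\'erchy, \emph{Harmonic analysis of operators on Hilbert space}, 2nd ed., Springer, New York, 2010.
\bibitem{Wu26} J. Wu, \emph{Optimal weighted sampling of positive and normal operator orbits}, arXiv:2610.31278.
\bibitem{WuU26} J. Wu, \emph{Universal weighted sampling of positive and normal operator orbits}, arXiv:2610.11888.
\end{thebibliography}
\end{document}
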